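\documentclass[reprint,onecolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{protocol}{Protocol}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\id}{\mathbb{I}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\eQ}{\eta^{\mathrm{Q}}}
\newcommand{\eL}{\eta^{\mathrm{L}}}

\begin{document}

\title{Composable device-independent certification of many copies from an arbitrary source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Device-independent state certification uses a Bell test on some of the systems emitted by an untrusted source to vouch for the others. Its existing composable analysis treats one output copy and an independent source, and the error of exact certification stays constant at any nonzero noise. In this work, we certify linearly many exact copies of any robustly self-testable, genuinely multipartite entangled pure state, with exponentially small soundness error and constant noise tolerance. The emitted systems may be entangled with each other and with an adversary. If the self-test is linearly robust and a Bell deficit $\varepsilon$ is tolerated, then $n$ systems yield $(1-O(\sqrt{\varepsilon}))n$ copies. This order is optimal whenever the target has a non-flat Schmidt spectrum across some cut. The main tool is a procedure, based on distributed amplitude amplification, that removes $w$ adversarial errors from $N$ copies of the target by local operations and classical communication (LOCC) while consuming $O(\sqrt{wN})$ copies. Finally, we give the LOCC extractability of the singlet in closed form for every correlator Bell inequality with two binary measurements per party.
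\end{abstract}

\maketitle

\section{Introduction}

Parties who obtain entanglement from an untrusted source need to check it before they use it. In device-independent state certification (DISC), they run a Bell test on a random part of what they receive and keep the rest~\cite{Gocanin}. Neither the source nor the measurements have to be characterized. Because the retained systems feed into another protocol, the guarantee should be composable~\cite{Portmann}.

Bhavsar, Wooltorton and Bae~\cite{BWB} gave such a guarantee in terms of the \emph{extractability} $\Xi(\omega)$, the fidelity with the target that a Bell value $\omega$ ensures. Their theorem assumes that the source emits independent states, and it certifies one of them. For exact certification, its soundness error never falls below $\sqrt{1-\Xi(\omega)}$, however many systems are tested. For $m$ copies this becomes about $\sqrt{1-\Xi(\omega)^m}$, which tends to one. They leave open whether many copies can be certified efficiently, and whether independence can be dropped.

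We answer both questions. Our protocol receives $n$ systems in an arbitrary joint state and, if it accepts, outputs $m$ copies of the target $\psi$ up to an error $e^{-\Omega(n)}$. It applies to every genuinely multipartite entangled pure state with a robust self-test. It tolerates a constant amount of noise, and the rate $m/n$ tends to one as that amount goes to zero (Theorem~\ref{thm:main}). We also show that the loss of rate has the best possible order for linearly robust self-tests of states with a non-flat Schmidt spectrum (Theorem~\ref{thm:converse}).

The proof has two parts. First, the Bell test shows that few of the stored copies are faulty. Second, the parties repair the faulty copies without knowing where they are. For singlets an error-correcting code does this. A general multipartite state has no stabilizer structure to exploit, and bringing each copy to one laboratory for inspection would consume a constant fraction of the supply. We instead let the parties find the errors by quantum search, which takes only $O(\sqrt{wN})$ qubits of communication for $w$ errors among $N$ copies. They pay for this communication with a few of the copies themselves (Theorem~\ref{thm:correct}).

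The second main result of Ref.~\cite{BWB} is a numerical method for lower bounding the LOCC extractability of correlator Bell inequalities. We determine this function exactly (Theorem~\ref{thm:extract}).

The paper is organized as follows. Sections~\ref{sec:prior} and~\ref{sec:self} give background. Sections~\ref{sec:meas} to~\ref{sec:comp} describe the devices, the protocol and the security definition. Section~\ref{sec:sec} states the security results and Section~\ref{sec:ext} treats the extractability. Examples and a discussion follow in Sections~\ref{sec:ex} and~\ref{sec:disc}. The assumptions are examined in Appendix~\ref{app:ass}, and all proofs are in Appendices~\ref{app:sec} to~\ref{app:ext}. Logarithms are to base two, and $h$ is the binary entropy.

\section{Prior work}\label{sec:prior}

Bancal \textit{et al.}~\cite{Bancal} and Go\v{c}anin \textit{et al.}~\cite{Gocanin} bound the average extractability of a sequence of states at a given confidence level. Without independence, their results for many copies concern verification, in which all systems are measured; see also Ref.~\cite{Liu}. Recent spot-checking methods certify averages over the \emph{unmeasured} rounds without independence~\cite{ZSK,NZ}. Our sampling step uses a martingale of the same kind. We apply it to the number of errors in the stored state, following the trusted-device approach of Lo and Chau~\cite{LoChau} and of Bouman and Fehr~\cite{BF}.

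Arnon-Friedman and Bancal~\cite{AFB} certify a linear amount of one-shot distillable entanglement, using the Clauser--Horne--Shimony--Holt (CHSH) inequality and a sequential source. Philip and Wilde~\cite{PW} do the same for Greenberger--Horne--Zeilinger states. These works already contain the idea of distilling after a Bell test, and we claim no improvement on their rates for those two targets. They do not give a rate near one for general targets, because passing through singlets is irreversible for multipartite states~\cite{LPSW}.

Wiesner \textit{et al.}~\cite{Wiesner} prove that cut-and-choose verification with $n$ rounds has composable error $\Omega(1/\sqrt n)$ if the retained state is output unprocessed. A protocol with exponentially small error must therefore process the retained state, as ours does.

The published purification schemes that we know of use special features of the target. Examples are Bell states~\cite{BDSW}, graph states~\cite{DAB} and the W state~\cite{MB}. Riera-S\`abat \textit{et al.}~\cite{Riera} locate faulty Bell pairs using auxiliary entanglement, and Datta~\cite{Datta} treats bipartite sources with a sublinear number of defects. We must handle a linear number of adversarial errors, in superposition, on an arbitrary target. For this we borrow the distributed search of Buhrman, Cleve and Wigderson~\cite{BCW} and the recursive amplitude amplification of Aaronson and Ambainis~\cite{AA}, both of which were used for set disjointness.

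\section{Nonlocality and self-testing}\label{sec:self}

There are $k\ge2$ parties. The target $\psi=\proj{\psi}$ is a finite-dimensional pure state that is not a product across any cut. For $k=2$ this simply means that it is entangled.

We write the Bell test as a game with finite alphabets. The inputs $x=(x_1,\dots,x_k)$ have distribution $\mu$, and the outputs $a=(a_1,\dots,a_k)$ earn a score $s(a,x)\in[0,1]$. Every Bell functional takes this form after an affine rescaling. Local measurements $\{M^p_{a_p|x_p}\}$ define the Bell operator
\begin{equation}
B=\sum_{a,x}\mu(x)\,s(a,x)\bigotimes_{p=1}^k M^p_{a_p|x_p}.
\end{equation}
The measured systems have finite but unrestricted dimension. The largest quantum and local values of $\tr[B\rho]$ are $\eQ$ and $\eL$, and we assume that $\psi$ attains $\eQ$ with suitable measurements.

\begin{definition}[Extractability~\cite{Bardyn,Kaniewski,BWB}]
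Let $\mathcal{B}_\omega$ be the set of states that reach a value of at least $\omega$ with some measurements. Then
\begin{equation}
\Xi(\omega)=\inf_{\rho\in\mathcal{B}_\omega}\ \sup_{\Lambda\in\mathrm{LOCC}}\bra{\psi}\Lambda(\rho)\ket{\psi}.
\end{equation}
The test is a \emph{robust self-test} of $\psi$ if $\Xi(\omega)\to1$ as $\omega\to\eQ$.
\end{definition}

We use the extractability only through a bound
\begin{equation}\label{eq:line}
1-\Xi(\omega)\le\alpha+\beta(\eQ-\omega)\qquad\text{for all }\omega\le\eQ,
\end{equation}
with $\alpha\ge0$ and $\beta\ge1$. A robust self-test satisfies \eqref{eq:line} for every $\alpha>0$. Indeed, choose $\varepsilon_\alpha\in(0,1]$ with $1-\Xi(\eQ-\varepsilon_\alpha)\le\alpha$ and put $\beta=1/\varepsilon_\alpha$. We call the self-test \emph{linearly robust} if \eqref{eq:line} holds with $\alpha=0$. The usual self-testing statements, which use local isometries, imply the corresponding LOCC statements.

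\section{Measurement scenario}\label{sec:meas}

The device of party $p$ has a classical memory $W^p$, and we write $W=W^1\cdots W^k$. The adversary holds a quantum register $E$, which includes any systems not yet delivered. Round $i$ proceeds as follows.

First, the adversary applies any channel to $WE$, depending on the transcript so far. Its outputs are a $k$-partite system $Q_i=Q_i^1\cdots Q_i^k$, a new classical $W$ and a new $E$. Only then do the parties decide whether to test or store $Q_i$.

In a test, device $p$ receives $x_p$ and performs an unknown measurement on $W^pQ_i^p$, which may depend on $i$. The devices do not communicate while they measure. They may update their memories and pass any leftover quantum systems to the adversary. Otherwise $Q_i$ is placed in a trusted quantum memory, together with a copy of the current value of $W$.

This model includes a source that prepares one entangled state on $Q_1\cdots Q_nE$ in advance, and a source that adapts to earlier rounds. No copy of $W$ is needed if the devices are memoryless, if they remember only the transcript, or if the source is independent (Remark~\ref{rem:indep}). The settings of Ref.~\cite{BWB}, with classical memory, are thus special cases. Appendix~\ref{app:ass} shows that the conditions on the memory cannot be dropped.

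\section{Protocol}\label{sec:prot}

\begin{protocol}[Certification of $\psi^{\ot m}$]\label{prot}
The parameters are the number of rounds $n$, the test probability $\gamma\in(0,1/4]$, the tolerated Bell deficit $\varepsilon\ge0$ and a margin $\kappa\in(0,1]$. Put
\begin{equation}\label{eq:params}
\delta=\alpha+\beta(\varepsilon+3\kappa),\qquad N=\lceil(1-2\gamma)n\rceil,\qquad w=\lceil\delta n\rceil .
\end{equation}
\begin{enumerate}
\item In each round $i$, test with probability $\gamma$ and store otherwise. In a test, draw the inputs from $\mu$ and record the score $s_i$.
\item Abort if fewer than $N$ systems were stored, or if $\sum_{i\text{ tested}}(\eQ-s_i)>\gamma n(\varepsilon+\kappa)$.
\item Keep the first $N$ stored systems, and apply to each the extraction channel $\Lambda_i$ of Lemma~\ref{lem:minimax}.
\item Apply the LOCC channel $\mathcal{D}$ of Theorem~\ref{thm:correct}, with parameters $N$ and $w$, and output the resulting $m$ systems.
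\end{enumerate}
\end{protocol}

As in Ref.~\cite{BWB}, step 3 is an existence statement. It identifies where the target sits inside an uncharacterized system. Here $\Lambda_i$ depends on the measurements of round $i$ but not on the emitted state. The channel $\mathcal{D}$ is fixed in advance and depends only on $\psi$, $N$ and $w$.

\section{Composable framework}\label{sec:comp}

Let $\Omega$ be the event that the protocol accepts and let $\hat Q$ be its output. Let $E'$ contain everything the adversary could hold at the end: $E$, $W$, the transcript and all classical messages. The real final state is
\begin{equation}
\rho_{\rm real}=\proj{\Omega}\ot\rho^{\Omega}_{\hat QE'}+\proj{\perp}\ot\rho^{\perp}_{E'},
\end{equation}
where $\rho^\Omega$ and $\rho^\perp$ are subnormalized. The ideal protocol runs the real one and, on acceptance, replaces the output by the target. Thus $\rho_{\rm ideal}$ is the same state with $\psi^{\ot m}\ot\rho^\Omega_{E'}$ in place of $\rho^{\Omega}_{\hat QE'}$.

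\begin{definition}[Soundness]
A protocol is $\epsilon_s$-sound if $\frac12\|\rho_{\rm real}-\rho_{\rm ideal}\|_1\le\epsilon_s$ for every source and all devices.
\end{definition}

\begin{definition}[Completeness]
An honest implementation uses the same state and measurements in every round, independently. A protocol is $\epsilon_c$-complete at deficit $\varepsilon$ if every honest implementation with Bell value at least $\eQ-\varepsilon$ aborts with probability at most $\epsilon_c$.
\end{definition}

These are the exact-certification definitions of Ref.~\cite{BWB}, with the side information made explicit and with completeness required for all noise of a given size. By the triangle inequality, a later protocol that uses our output in place of $\psi^{\ot m}$ has its error increased by at most $\epsilon_s$.

\section{Security proof}\label{sec:sec}

Our main result is the following.

\begin{theorem}\label{thm:main}
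There are constants $C_\psi,\delta_\psi>0$, depending only on $\psi$, with the following property. Suppose that \eqref{eq:line} holds and $1/n\le\delta\le\delta_\psi$. Then Protocol~\ref{prot} has output length
\begin{equation}
m\ge\big(1-2\gamma-C_\psi\sqrt\delta\big)\,n,
\end{equation}
and it is $\epsilon_s$-sound and $\epsilon_c$-complete at deficit $\varepsilon$, where
\begin{equation}
\epsilon_s=3e^{-\gamma\kappa^2n/16}+3\cdot2^{-\delta n/(2\log^2(1/\delta))},\qquad \epsilon_c=2e^{-\gamma\kappa^2n/4}.
\end{equation}
\end{theorem}

For any robust self-test we can take $\alpha$ and $\gamma$ small, and then $\varepsilon$ and $\kappa$ small but positive. Every rate below one is therefore achieved at some constant noise tolerance, with exponentially small errors. For a linearly robust self-test, the choice $\kappa=\varepsilon$ and $\gamma=\sqrt\varepsilon$ gives
\begin{equation}\label{eq:linear}
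m\ge(1-O(\sqrt\varepsilon))\,n,\qquad \epsilon_s,\epsilon_c=O\big(e^{-\Omega(\varepsilon^{5/2}n)}\big).
\end{equation}

To describe the proof, we define errors on $N$ copies of the target space. For $e\subseteq\{1,\dots,N\}$ let
\begin{equation}
\Pi_e=\bigotimes_{j\in e}(\id-\psi)_j\ot\bigotimes_{j\notin e}\psi_j,\qquad \Pi_{\le w}=\sum_{|e|\le w}\Pi_e .
\end{equation}
A state \emph{has at most $w$ errors} if it is supported on $\Pi_{\le w}$. The positions of the errors may be in superposition.

\begin{proposition}\label{prop:sample}
Suppose that \eqref{eq:line} holds, and let $\tau^\Omega$ be the subnormalized state of the $N$ systems after step 3. Then
\begin{equation}
\tr\big[(\id-\Pi_{\le w})\tau^\Omega\big]\le e^{-\gamma\kappa^2n/8}.
\end{equation}
\end{proposition}

This statement does not need $\delta$ to be small. It therefore also gives approximate certification from an arbitrary source at any Bell value. For example, let $F$ be the fidelity of a uniformly chosen extracted copy, conditioned on $\Omega$. Then $\Pr[\Omega]\,(1-F-w/N)\le e^{-\gamma\kappa^2n/8}$.

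The next theorem turns few errors into none.

\begin{theorem}\label{thm:correct}
There are constants $C,\delta_0>0$, depending only on $\psi$, with the following property. For all integers $1\le w\le\delta_0N$ there is an LOCC channel $\mathcal{D}$ from $N$ to $m\ge N-C\sqrt{wN}$ copies of the target space such that
\begin{equation}
\tr\big[\psi^{\ot m}\,\mathcal{D}(\tau)\big]\ge1-2^{\,1-w/\log^2(N/w)}
\end{equation}
for every state $\tau$ with at most $w$ errors.
\end{theorem}

Proposition~\ref{prop:sample} and Theorem~\ref{thm:main} are proved in Appendix~\ref{app:sec}, and Theorem~\ref{thm:correct} in Appendix~\ref{app:correct}.

Experience with singlets suggests that a fraction $\delta$ of errors should cost only $O(\delta\log(1/\delta))$ of the copies. This is false in general, since a coherent error of probability $\delta$ can lower the entanglement by order $\sqrt\delta$. Let $\lambda_i>0$ be the Schmidt probabilities of $\psi$ across some cut, and put
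\begin{equation}
S=-\sum_i\lambda_i\log\lambda_i,\qquad V=\sum_i\lambda_i(\log\lambda_i+S)^2 .
\end{equation}
The spectrum is \emph{non-flat} if $V>0$. Let $R^*(\varepsilon)$ be the supremum of the rates $\liminf m/n$ of LOCC certification protocols whose soundness error, and completeness error at deficit $\varepsilon$, vanish as $n\to\infty$.

\begin{theorem}\label{thm:converse}
If $V>0$ for some cut, then
\begin{equation}
R^*(\varepsilon)\le1-\frac{2\sqrt V}{S}\sqrt\varepsilon+O(\varepsilon).
\end{equation}
If the self-test is also linearly robust, then $R^*(\varepsilon)=1-\Theta(\sqrt\varepsilon)$.
\end{theorem}

The proof is in Appendix~\ref{app:converse}. The upper bound holds even for an independent and identically distributed source with trusted measurements. Correlated sources and untrusted devices thus change the loss by at most a constant factor.

\begin{remark}
The security proof uses the Bell test only through the operator inequality \eqref{eq:opineq} below. With trusted measurements, expand $\psi$ in product observables and rescale the resulting fidelity estimator to a score in $[0,1]$. This gives a test with $\id-\psi=\beta(\eta\id-B)$, where $\eta=\bra\psi B\ket\psi$. Theorem~\ref{thm:main} then holds for every genuinely multipartite entangled $\psi$, with $\alpha=0$, with $\eta$ in place of $\eQ$, and with step 3 omitted.
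\end{remark}

\section{Extractability}\label{sec:ext}

It remains to find $\alpha$ and $\beta$ for a given test. Consider two parties, the target $\ket{\phi^+}=(\ket{00}+\ket{11})/\sqrt2$, and a functional
\begin{equation}\label{eq:corr}
\omega=\sum_{x,y\in\{0,1\}}c_{xy}\langle A_xB_y\rangle,\qquad c_{xy}\in\mathbb{R},
\end{equation}
where $A_x$ and $B_y$ are the observables of binary measurements. Theorem~2 of Ref.~\cite{BWB} lower bounds $\Xi$ for this class by semidefinite programs over a grid of angles. The exact answer is a straight line.

\begin{theorem}\label{thm:extract}
For every functional \eqref{eq:corr} with $\eQ>\eL$,
\begin{equation}
\Xi(\omega)=\frac12+\frac{\omega-\eL}{2(\eQ-\eL)},\qquad\omega\in[\eL,\eQ].
\end{equation}
Moreover, \eqref{eq:line} holds with $\alpha=0$ and $\beta=1/[2(\eQ-\eL)]$.
\end{theorem}

Both claims keep their form when the functional is rescaled to a game. The CHSH case is due to Bardyn \textit{et al.}~\cite{Bardyn}, and Zhu, Zhang and Ma~\cite{Zhu} obtained related concurrence bounds for a one-parameter family. The proof is in Appendix~\ref{app:ext}.

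\section{Examples}\label{sec:ex}

\emph{Partially entangled qubits.} Let $\ket{\psi_\theta}=\cos\theta\ket{00}+\sin\theta\ket{11}$ with $0<\theta<\pi/4$. Bamps and Pironio~\cite{BP} show that a deficit $\varepsilon$ in the appropriate tilted CHSH inequality gives a local isometry that maps the physical state to within $O(\sqrt\varepsilon)$, in vector norm, of $\ket{\psi_\theta}\ot\ket{\mathrm{junk}}$. The isometry is built from the observables alone, so the resulting infidelity bound $O(\varepsilon)$ extends to mixed states by linearity. The self-test is therefore linearly robust. Since $\sqrt V=\sin2\theta\,\log\cot\theta>0$, Theorem~\ref{thm:converse} gives $R^*(\varepsilon)=1-\Theta(\sqrt\varepsilon)$ for all these states.

\emph{The singlet.} Here the spectrum is flat, and step 4 can be replaced by the standard code of Lemma~\ref{lem:code}, which never fails on states with at most $w$ errors. By Theorem~\ref{thm:extract}, a CHSH value $\omega\le2\sqrt2$ corresponds to $\delta=(2\sqrt2-\omega)/(4\sqrt2-4)$ as $\kappa\to0$. Every rate below $1-h(2\delta)-2\delta\log3$ is then achieved with exponentially small errors. At $\omega=2.8$ this is about $0.73$ singlets per emitted system. At the same value, the bound of Ref.~\cite{BWB} for one exact singlet stays above $\sqrt\delta\approx0.13$ for all $n$.

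\section{Discussion}\label{sec:disc}

We have shown that exact, composable certification of many copies is possible from an arbitrary source, at a rate close to one and with exponentially small error. The only input needed about the Bell test is a single-copy robustness bound. Any new robust self-test therefore yields such a protocol.

Some limitations remain. The constants $C_\psi$ and $\delta_\psi$ are not optimized, so for general targets the guaranteed noise tolerance is small. The codes and some of the partitions used by $\mathcal{D}$ are shown to exist by counting. As in earlier work, the parties are not told how to implement the single-copy extraction.

Two questions seem natural. Is the constant $2\sqrt V/S$, maximized over cuts, the true coefficient for correcting errors on a multipartite target? And is the loss $o(\sqrt\varepsilon)$ for every linearly robust self-test of a state whose Schmidt spectra are all flat?

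\appendix

\section{Overview of assumptions}\label{app:ass}

We assume the following.
\begin{enumerate}
\item Quantum theory is correct.
\item The test decision and inputs of round $i$ are trusted random variables, independent of everything that exists once $Q_i$ has been delivered.
\item The devices do not communicate during a measurement.
\item Stored systems are held in a trusted memory, and the parties' classical communication is authenticated.
\item Apart from $Q_i$, the devices use only classical information in round $i$. This information is available to the extraction channel.
\end{enumerate}

Both halves of the last assumption are needed. Suppose first that the devices may keep quantum systems. The source sends $\psi^{\ot n}$ as $Q_1$ and product states afterwards. If round 1 is tested, the devices keep the spare copies and use them to pass all later tests, while every stored state is a product. This attack uses an independent source, so the restriction is also needed in the sequential protocols of Ref.~\cite{BWB}. Their proof imposes it by assigning each memory its own local state. Ref.~\cite{AFB} makes a similar assumption.

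Suppose next that the classical memory is hidden from the extraction. The source applies independent, uniformly random generalized Pauli operators to every share of every copy, and writes their labels in $W$. The devices undo them and pass the test. Without $W$, the stored systems are maximally mixed.

\section{Security proof of Protocol~\ref{prot}}\label{app:sec}

\subsection{The extraction channel}

The optimal channel in the definition of $\Xi$ depends on the state. For a correlated source we need one channel that works for all states. The next lemma provides it, as an operator inequality of the type introduced by Kaniewski~\cite{Kaniewski}.

\begin{lemma}\label{lem:minimax}
Suppose that \eqref{eq:line} holds, and let $\kappa>0$. For any local measurements with Bell operator $B$, there is an LOCC channel $\Lambda$ such that
\begin{equation}\label{eq:opineq}
\id-\Lambda^\dagger(\psi)\le(\alpha+\beta\kappa)\id+\beta(\eQ\id-B).
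\end{equation}
\end{lemma}

\begin{proof}
Put $g(\rho,\Lambda)=\tr[\rho\Lambda^\dagger(\psi)]-1+\alpha+\beta(\eQ-\tr[\rho B])$. Every $\rho$ lies in $\mathcal{B}_\omega$ for $\omega=\tr[\rho B]$, so \eqref{eq:line} gives $\sup_\Lambda g(\rho,\Lambda)\ge0$. The function $g$ is continuous and affine in each argument. The states form a compact convex set, and the LOCC channels form a convex set. Sion's minimax theorem~\cite{Sion} gives $\sup_\Lambda\min_\rho g\ge0$. Hence some $\Lambda$ has $g(\rho,\Lambda)\ge-\beta\kappa$ for all $\rho$, which is \eqref{eq:opineq}.
\end{proof}

Let $B_i$ be the Bell operator of round $i$, which acts on $WQ_i$. We take $\Lambda_i$ to be the channel that the lemma gives for $B_i$. It is applied to $Q_i$ and the stored copy of $W$.

\subsection{Counting errors}

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
Consider a virtual experiment in which every stored system is extracted at once and measured with $\{\psi,\id-\psi\}$. Put $Z_i=1$ for the second outcome and $Z_i=0$ for the first. These operations act on registers that nothing else touches, so they commute with all later rounds. It therefore suffices to bound $\Pr[\Omega\text{ and }\sum_{i\text{ stored}}Z_i>w]$ in this experiment.

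Define
\begin{equation}
Y_i=\begin{cases}Z_i/(1-\gamma)&\text{if round $i$ is stored},\\ -\beta(\eQ-s_i)/\gamma&\text{if round $i$ is tested}.\end{cases}
\end{equation}
Condition on the transcript and the values $Z_j$ of all earlier rounds, and let $\sigma$ be the conditional state of $WQ_i$. It is independent of the test decision and inputs of round $i$. Since $W$ is classical, $Q_i$ and the copy of $W$ are also in the state $\sigma$. By \eqref{eq:opineq},
\begin{equation}\label{eq:drift}
\mathbb{E}[Y_i\mid\text{past}]=\tr\big[\sigma(\id-\Lambda_i^\dagger(\psi))\big]-\beta\big(\eQ-\tr[\sigma B_i]\big)\le\alpha+\beta\kappa .
\end{equation}
We also have $|Y_i|\le\beta/\gamma$ and
\begin{equation}
\mathbb{E}[Y_i^2\mid\text{past}]\le\frac1{1-\gamma}+\frac{\beta^2}\gamma\le\frac{2\beta^2}\gamma .
\end{equation}
Put $t=\gamma\kappa/(4\beta)$, so that $|tY_i|\le1$. Using $e^y\le1+y+y^2$ for $|y|\le1$,
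\begin{equation}
\mathbb{E}[e^{tY_i}\mid\text{past}]\le\exp\big(t(\alpha+\beta\kappa)+2t^2\beta^2/\gamma\big).
\end{equation}
Iterating over the rounds and applying Markov's inequality gives
\begin{equation}\label{eq:tail}
\Pr\Big[\sum_iY_i\ge n(\alpha+2\beta\kappa)\Big]\le\exp\big(-nt\beta\kappa+2nt^2\beta^2/\gamma\big)=e^{-\gamma\kappa^2n/8}.
\end{equation}
If the protocol accepts and the event in \eqref{eq:tail} does not occur, then
\begin{equation}
\sum_{i\text{ stored}}Z_i\le\sum_iY_i+\frac\beta\gamma\sum_{i\text{ tested}}(\eQ-s_i)<n(\alpha+2\beta\kappa)+\beta n(\varepsilon+\kappa)=\delta n\le w. \qedhere
\end{equation}
\end{proof}

\begin{remark}\label{rem:indep}
Suppose that each $Q_i$ is in a fixed state $\rho_i$, independent of all other registers. Let $\omega_i$ be the largest Bell value that $\rho_i$ can reach. By \eqref{eq:line}, some LOCC channel on $Q_i$ alone has infidelity at most $\alpha+\beta\kappa+\beta(\eQ-\omega_i)$. For each value of $W$, the expected score is at most $\omega_i$. So the bound in \eqref{eq:drift} holds without a copy of $W$, and the rest of the proof is unchanged.
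\end{remark}

\subsection{Soundness}

Take $\delta_\psi=\delta_0/4$ and $C_\psi=\sqrt2\,C$. Since $\delta n\ge1$ and $N\ge n/2$, we have $w\le2\delta n\le\delta_0N$. Theorem~\ref{thm:correct} therefore applies and gives $m\ge(1-2\gamma-C_\psi\sqrt\delta)n$. Put
\begin{equation}
\nu_1=e^{-\gamma\kappa^2n/8},\qquad\nu_2=2^{\,1-\delta n/\log^2(1/\delta)} .
\end{equation}
Write $\Pi=\Pi_{\le w}$, $\Pi^\perp=\id-\Pi$ and $G=\mathcal{D}^\dagger(\id-\psi^{\ot m})$, so that $0\le G\le\id$. Because $w\ge\delta n$ and $N/w\le1/\delta$, Theorem~\ref{thm:correct} gives $\Pi G\Pi\le\nu_2\Pi$. From $(\Pi-\Pi^\perp)G(\Pi-\Pi^\perp)\ge0$ we obtain
\begin{equation}
G\le2\Pi G\Pi+2\Pi^\perp G\Pi^\perp\le2\nu_2\id+2\Pi^\perp .
\end{equation}
By Proposition~\ref{prop:sample},
\begin{equation}
\nu:=\tr\big[(\id-\psi^{\ot m})\rho^\Omega\big]=\tr[G\tau^\Omega]\le2(\nu_1+\nu_2).
\end{equation}

Let $P=\psi^{\ot m}\ot\id_{E'}$. The gentle measurement lemma~\cite{Wilde} gives $\|\rho^\Omega-P\rho^\Omega P\|_1\le2\sqrt\nu$. Moreover $P\rho^\Omega P=\psi^{\ot m}\ot\sigma_{E'}$, where $\sigma_{E'}\le\rho^\Omega_{E'}$ and $\tr[\rho^\Omega_{E'}-\sigma_{E'}]=\nu$. The aborting parts of the real and ideal states agree, so
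\begin{equation}
\tfrac12\|\rho_{\rm real}-\rho_{\rm ideal}\|_1\le\sqrt\nu+\frac\nu2\le\frac32\sqrt\nu\le\frac3{\sqrt2}\big(\sqrt{\nu_1}+\sqrt{\nu_2}\big)\le\epsilon_s .
\end{equation}

\subsection{Completeness}

Let $X_i=\eQ-s_i$ in a tested round and $X_i=0$ otherwise. In an honest implementation these variables are independent, with $|X_i|\le1$, $\mathbb{E}X_i\le\gamma\varepsilon$ and $\mathbb{E}X_i^2\le\gamma$. The argument for \eqref{eq:tail}, now with $t=\kappa/2$, gives
\begin{equation}
\Pr\Big[\sum_iX_i>\gamma n(\varepsilon+\kappa)\Big]\le e^{-\gamma\kappa^2n/4}.
\end{equation}
Fewer than $N$ systems are stored only if more than $2\gamma n$ are tested. By the Chernoff bound this has probability at most $e^{-\gamma n/3}$. The two bounds sum to at most $\epsilon_c$. This completes the proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:correct}. \qed

\section{Correcting errors on an arbitrary target}\label{app:correct}

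We first allow quantum communication between party 1 and each other party. The \emph{cost} of a protocol is the largest number of qubits sent over one such link, counting both directions. The last subsection replaces this communication by LOCC. Constants in $O(\cdot)$ depend only on $\psi$.

Call a channel $\mathcal{R}$ on copies of the target space \emph{classical on errors} if there is a stochastic matrix $P$ with
\begin{equation}
\mathcal{R}^\dagger(\Pi_f)=\sum_eP(f|e)\,\Pi_e\qquad\text{for all }f .
\end{equation}
Such a channel transforms the distribution $e\mapsto\tr[\Pi_e\tau]$ by $P$, whatever coherences $\tau$ has. The property is preserved by composition, tensor products and mixtures. Also, the fidelity with $\psi^{\ot N}$ is the probability of $e=\varnothing$. For these channels we may therefore reason as though the error set were a classical random variable.

\subsection{Removing one error}

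\begin{lemma}\label{lem:one}
Let $b=16^L$. There is a protocol of cost $O(\sqrt b)$ on a block of $b$ copies that is classical on errors and never adds an element to the error set. If the block has exactly one error, the protocol removes it with certainty.
\end{lemma}

\begin{proof}
\emph{Basic operations.} Each party holds an index register of $L$ digits in base 16, initially zero. The registers stay in the span of the states $\ket j^{\ot k}$, which we abbreviate to $\ket j$. We use three operations.

The first is the query
\begin{equation}
O=\sum_j\proj j\ot(2\psi-\id)_j=\sum_eO_e\ot\Pi_e,\qquad O_e=\id-2\sum_{j\in e}\proj j .
\end{equation}
Controlled on its own index $j$, each party swaps its share of copy $j$ into a message register and sends it to party 1. Party 1 applies $2\psi-\id$ to the $k$ messages and returns them, and the swaps are undone. The cost is $O(1)$, because the index is never sent.

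The second is the 16-dimensional Hadamard transform $H_\ell$ on digit $\ell$. The parties send that digit to party 1, who applies the transform on the span of the states $\ket v^{\ot k}$ and returns it. The cost is $8$.

The third is $R_\ell$, which multiplies the state by $-1$ if digits $1,\dots,\ell$ are all zero. It is diagonal, so party 1 applies it alone at no cost.

\emph{Recursion.} Following Ref.~\cite{AA}, put $\mathcal{A}_0=\id$ and
\begin{equation}
\mathcal{U}_\ell=\mathcal{A}_{\ell-1}H_\ell,\qquad\mathcal{A}_\ell=-\,\mathcal{U}_\ell R_\ell\,\mathcal{U}_\ell^\dagger\,O\,\mathcal{U}_\ell .
\end{equation}
The cost $t_\ell$ of $\mathcal{A}_\ell$ satisfies $t_\ell=3t_{\ell-1}+O(1)$, so $t_L=O(3^L)$. Note that $\mathcal{A}_\ell$ does not change the digits above $\ell$.

Suppose that $e=\{j^*\}$. Let $a_\ell$ be the amplitude of $\ket{j^*}$ after $\mathcal{A}_\ell$ acts on the index obtained from $j^*$ by setting digits $1,\dots,\ell$ to zero. Then $a_0=1$. On that input, $\mathcal{U}_\ell$ produces a vector $\ket u$ with $\langle j^*|u\rangle=a_{\ell-1}/4=:\sin\vartheta$. With the higher digits fixed, $-\mathcal{U}_\ell R_\ell\mathcal{U}_\ell^\dagger=2\proj u-\id$. The remaining factors of $\mathcal{A}_\ell$ thus form one Grover step, and
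\begin{equation}
a_\ell=\sin3\vartheta=\frac34\,a_{\ell-1}\Big(1-\frac{a_{\ell-1}^2}{12}\Big).
\end{equation}
Hence $0<a_\ell\le(3/4)^\ell$, and consequently
\begin{equation}
a_L\ge\Big(\frac34\Big)^L\Big(1-\frac1{12}\sum_{\ell\ge0}\Big(\frac9{16}\Big)^\ell\Big)=\frac{17}{21}\Big(\frac34\Big)^L .
\end{equation}

\emph{Exact amplification.} The number $a_L$ is known and does not depend on $j^*$, so we can amplify it to one~\cite{BHMT}. Put $r=\lceil\pi/(4a_L)\rceil$ and $\vartheta^*=\pi/(4r+2)$, so that $\sin\vartheta^*\le a_L$. Party 1 adds a qubit and rotates it to have amplitude $\sin\vartheta^*/a_L$ on $\ket1$. This rotation and $\mathcal{A}_L$ together give $\ket{j^*}\ket1$ the amplitude $\sin\vartheta^*$. Now run $r$ steps of amplitude amplification, with the query controlled on the new qubit. Party 1 can apply this control, and the reflection about the all-zero state, locally. The amplitude becomes $\sin((2r+1)\vartheta^*)=1$. The total cost is $O(r\,3^L)=O(4^L)=O(\sqrt b)$.

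\emph{Repair.} Party 1 measures its index and the extra qubit, and announces the index $j$. The parties discard copy $j$. Party 1 prepares a new copy of $\psi$ and distributes it in its place, at cost $O(1)$.

The search touches the copies only through $O$. Its Kraus operators are therefore linear combinations of the $\Pi_e$, so it leaves the error set unchanged and returns $j$ with a probability that depends only on $e$. The replacement maps $e$ to $e\setminus\{j\}$. The protocol is thus classical on errors and has the stated properties.
\end{proof}

The lemma also applies if some positions in the block are empty. The parties skip the query and the replacement at those positions.

\subsection{Removing many errors}

Let $1\le w\le N/256$, and let $b$ be the largest power of 16 with $b\le N/(256w)$. Add fewer than $b$ empty positions so that the total is divisible by $b$. Given a partition into blocks of size $b$, a \emph{pass} applies Lemma~\ref{lem:one} to every block. Since $b>N/(4096w)$, a pass costs $O(N/\sqrt b)=O(\sqrt{wN})$. It removes every error that is alone in its block.

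Call a partition \emph{good} for a set $e$ if at most $w/2$ elements of $e$ share a block with another element of $e$. The use of such partitions is modelled on unique-neighbor decoding of expander codes~\cite{SS}.

\begin{lemma}\label{lem:part}
(i) For each $e$ with $|e|\le w$, a uniformly random partition is good for $e$ with probability at least $1-2^{-w}$.

(ii) There is a list of at most $\log(N/w)+4$ partitions that contains a good partition for every $e$ with $|e|\le w$.
\end{lemma}

\begin{proof}
(i) Place the elements of $e$ one at a time. Call it a collision when an element lands in a block that already contains an earlier one. Given the earlier placements, this has probability at most
\begin{equation}
\frac{w(b-1)}{N-w}\le\frac{wb}N\le\frac1{256}.
\end{equation}
The number of elements that share a block is at most twice the number of collisions. A partition that is not good therefore has more than $w/4$ collisions. By a union bound over the set of colliding elements, this has probability at most $2^w\cdot256^{-w/4}=2^{-w}$.

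(ii) There are at most $(3N/w)^w$ sets of size at most $w$. Draw $D=\lceil\log(3N/w)\rceil+1$ independent partitions. The probability that some set has no good partition among them is at most $(3N/w)^w2^{-wD}<1$.
\end{proof}

We thus have two ways of reducing a bound of $w$ errors to $\lfloor w/2\rfloor$. A \emph{random stage} makes one pass with a random partition. It costs $O(\sqrt{wN})$ and fails with probability at most $2^{-w}$. A \emph{certain stage} makes one pass with each partition in the list, at cost $O(\sqrt{wN}\log(N/w))$. It never fails: the error set only shrinks, so an error that is alone in its block with respect to the initial set is still alone when that partition is used.

\begin{lemma}\label{lem:many}
For $1\le w\le N/256$ there is a protocol of cost at most $c\sqrt{wN}$, with $c$ depending only on $\psi$, that maps every state with at most $w$ errors to $\psi^{\ot N}$ with infidelity at most $2^{\,1-w/\log^2(N/w)}$.
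\end{lemma}

\begin{proof}
Put $w_0=w$ and $w_{i+1}=\lfloor w_i/2\rfloor$. Run one stage with parameter $w_i$ for each $w_i\ge1$. Let $w^*=w/\log^2(N/w)$. Use a random stage if $w_i\ge w^*$ and a certain stage otherwise. If no stage fails, no error remains. The $w_i$ are distinct integers, so the failure probability is at most $\sum_{w_i\ge w^*}2^{-w_i}\le2^{1-w^*}$.

The costs of the random stages decrease geometrically and sum to $O(\sqrt{wN})$. The $j$th certain stage, for $j\ge0$, has parameter at most $2^{-j}w^*$. The function $x\mapsto\sqrt x\,(\log(N/x)+4)$ is increasing on $(0,N]$. So, up to a constant factor, these stages cost at most
\begin{equation}
\sum_{j\ge0}\sqrt{2^{-j}w^*N}\,\Big(\log\frac N{w^*}+j+4\Big)=O\Big(\sqrt{w^*N}\,\log\frac N{w^*}\Big)=O(\sqrt{wN}).
\end{equation}
The last step uses $\log(N/w^*)\le2\log(N/w)$, which holds because $\log(N/w)\ge8$.
\end{proof}

\subsection{Paying for the communication}

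We now obtain perfect singlets from a few of the faulty copies. The first lemma is a version of an observation of Popescu and Rohrlich~\cite{PR,GG}. We prove the form that we need.

\begin{lemma}\label{lem:star}
There are an integer $r_\psi$ and an LOCC channel $\Gamma$ such that $\Gamma(\psi^{\ot r_\psi})=\bigotimes_{p=2}^k\phi^+_{1p}$.
\end{lemma}

\begin{proof}
Let $f(v_1,\dots,v_k)$ be the multilinear form whose coefficients are the amplitudes of $\ket\psi$. For two parties $p,q$ write $f=v_p^{\mathsf T}Tv_q$, where the matrix $T$ depends on the other vectors. Say that $p$ and $q$ are \emph{linked} if $T$ has rank at least two for some choice of those vectors.

We claim that the graph of links is connected. If $p$ and $q$ are not linked, then $T$ always has rank at most one. This gives $f\,\partial\partial'f=(\partial f)(\partial'f)$ for derivatives $\partial,\partial'$ in any coordinates of $v_p$ and $v_q$ respectively. Suppose that no link crosses some cut, and group the vectors on its two sides as $u$ and $u'$. Near a point $(u_0,u_0')$ where $f\ne0$, all mixed derivatives of $\ln f$ across the cut vanish. Hence
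\begin{equation}
f(u,u')\,f(u_0,u_0')=f(u,u_0')\,f(u_0,u')
\end{equation}
near that point, and so everywhere, as both sides are polynomials. Then $\psi$ is a product across the cut, a contradiction.

For a linked pair, some $2\times2$ minor of $T$ is a nonzero polynomial that is homogeneous in each of the other vectors. If the other parties choose Haar-random bases, then almost surely this minor is nonzero for every tuple of outcomes. Fix such bases. Measuring in them always leaves $p$ and $q$ with a known entangled pure state. After repeating this on a fixed number of copies, the largest Schmidt probability of their joint state is at most $1/2$. By Nielsen's theorem~\cite{Nielsen}, such a state converts to $\phi^+$ by LOCC with certainty. Entanglement swapping along paths of links gives the required singlets.
\end{proof}

The second lemma is the standard relation between distillation and error correction~\cite{BDSW}.

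\begin{lemma}\label{lem:code}
Suppose that $g$ qubit pairs have at most $w$ errors with respect to $\phi^+$, and that $x=2w/g\le3/4$. Then LOCC converts them exactly into $K$ singlets, for any integer $0\le K\le g(1-h(x)-x\log3)$.
\end{lemma}

\begin{proof}
There are fewer than $2^{g(h(x)+x\log3)}\le2^{g-K}$ nontrivial Pauli operators of weight at most $2w$. Each commutes with a uniformly random stabilizer group on $g-K$ generators with probability at most $2^{K-g}$. So some stabilizer code encodes $K$ qubits in $g$ and corrects $w$ errors; this is the quantum Gilbert--Varshamov bound~\cite{Gottesman}.

One party prepares $K$ singlets, encodes one half of each, and teleports the codeword through the $g$ pairs. A Bell-basis state of the pairs with Pauli label $\mathsf P$ causes the error $\mathsf P$, up to a sign that is a character of the teleportation outcome. Averaging over the outcomes removes the cross terms between different labels. The result is a Pauli channel whose probabilities are the Bell-diagonal entries of the shared state~\cite{BB}. These vanish above weight $w$, so decoding is exact.
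\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
Put
\begin{equation}
g=\max\big\{40w,\ 2\lceil c\sqrt{wN}\rceil\big\},\qquad m=N-r_\psi g .
\end{equation}
Since $1\le w\le\sqrt{wN}$, we have $r_\psi g\le C\sqrt{wN}$ for a constant $C$. Choose $\delta_0\le1/512$ so small that $C\sqrt{\delta_0}\le1/2$. Then $m\ge N/2$ and $w\le m/256$.

Apply $\Gamma$ to each of $g$ groups of $r_\psi$ copies. Every Kraus operator of $\Gamma$ maps $\ket\psi^{\ot r_\psi}$ to a multiple of $\bigotimes_p\ket{\phi^+}_{1p}$. A vector with at most $w$ errors is a linear combination of vectors that equal $\ket\psi^{\ot r_\psi}$ on all but $w$ groups. Hence the $g$ pairs on each link have at most $w$ errors.

Here $x=2w/g\le1/20$, so $h(x)+x\log3<1/2$. Lemma~\ref{lem:code} gives $g/2\ge c\sqrt{wN}$ perfect singlets on each link. Being pure, they are uncorrelated with everything else.

The remaining $m$ copies still have at most $w$ errors. Apply Lemma~\ref{lem:many} to them, sending each qubit by teleportation. The whole procedure is LOCC. Its infidelity is at most $2^{1-w/\log^2(m/w)}\le2^{1-w/\log^2(N/w)}$.
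\end{proof}

\section{Optimality of the rate}\label{app:converse}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Write $\ket\psi=\sum_i\sqrt{\lambda_i}\ket{ii}$ across the cut, and put $L_i=-\log\lambda_i$. The vector
\begin{equation}
\ket\chi=-\frac1{\sqrt V}\sum_i(L_i-S)\sqrt{\lambda_i}\ket{ii}
\end{equation}
is normalized and orthogonal to $\ket\psi$. Let $\ket\varphi=\cos t\ket\psi+\sin t\ket\chi$ with $\sin t=\sqrt\varepsilon$.

Let $B$ be a Bell operator with which $\psi$ attains $\eQ$. Since $0\le B\le\eQ\id$, the vector $\ket\psi$ is an eigenvector of $B$. Therefore $\bra\varphi B\ket\varphi\ge\eQ\cos^2t\ge\eQ-\varepsilon$. The source $\varphi^{\ot n}$ with these measurements is thus an honest implementation of deficit at most $\varepsilon$.

The Schmidt probabilities of $\varphi$ are $\lambda_i\big(\cos t-\sin t\,(L_i-S)/\sqrt V\big)^2$. The derivative of their entropy at $t=0$ is $-2\sum_i\lambda_i(L_i-S)L_i/\sqrt V=-2\sqrt V$. So the entanglement entropy of $\varphi$ is
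\begin{equation}
S_\varphi=S-2\sqrt{V\varepsilon}+O(\varepsilon).
\end{equation}

We finish with the usual typicality argument~\cite{BBPS}. Suppose that $m\ge Rn$ with $RS>S_\varphi$, and choose $S_1$ with $S_\varphi<S_1<RS$. The state $\varphi^{\ot n}$ is within $o(1)$ of a pure state of Schmidt rank at most $2^{nS_1}$, and no branch of an LOCC protocol increases this rank. The fidelity of a state of that rank with $\psi^{\ot m}$ is at most the sum of the $2^{nS_1}$ largest Schmidt probabilities of $\psi^{\ot m}$. This sum is $o(1)$ by the law of large numbers, because $S_1<RS$.

Hence the real protocol accepts and passes the projection onto $\psi^{\ot m}$ with probability $o(1)$. The ideal protocol does so with probability $\Pr[\Omega]\ge1-\epsilon_c$. It follows that $\epsilon_s+\epsilon_c\ge1-o(1)$, so $R^*(\varepsilon)\le S_\varphi/S$. For a linearly robust self-test, the matching lower bound is \eqref{eq:linear}.
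\end{proof}

\section{The LOCC extractability of correlator inequalities}\label{app:ext}

\begin{proof}[Proof of Theorem~\ref{thm:extract}]
Write $\Delta=\eQ-\eL$. For arbitrary binary measurements, we construct an LOCC channel $\Lambda$ with
\begin{equation}\label{eq:extineq}
\Lambda^\dagger(\phi^+)\ge\frac\id2+\frac{B-\eL\id}{2\Delta}.
\end{equation}
This gives the lower bound on $\Xi$ and the stated $\alpha$ and $\beta$.

\emph{Reduction to qubits.} We proceed as in Refs.~\cite{Bardyn,BWB}. Each party adds an ancilla to make both measurements projective. By Jordan's lemma, its two observables then decompose into blocks of dimension at most two, and we embed each one-dimensional block in a qubit. After this local isometry, the observables in every block have the form $\cos a\,\sigma_Z+\sin a\,\sigma_X$. The parties measure and announce their block labels. It suffices to prove \eqref{eq:extineq} for each pair of blocks, since the inequality is preserved under direct sums and under pulling back by an isometry.

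\emph{One pair of blocks.} Here $B=\sum_{i,j\in\{Z,X\}}T_{ij}\,\sigma_i\ot\sigma_j$ for a real $2\times2$ matrix $T$. Let $s_1\ge s_2\ge0$ be its singular values. Every orthogonal map of the $ZX$ plane extends to a rotation of the Bloch sphere, so local unitaries bring $B$ to the form
\begin{equation}
B=s_1\,\sigma_Z\ot\sigma_Z+s_2\,\sigma_X\ot\sigma_X .
\end{equation}
The state $\ket{\phi^+}$ has eigenvalue $s_1+s_2\le\eQ$, and the other eigenvalues are at most $s_1-s_2$. The product state $\ket{00}$ has value $s_1$, so $s_1\le\eL$.

Put $q=\max\{0,(s_1+s_2-\eL)/\Delta\}\in[0,1]$. With probability $q$ the parties keep the rotated qubits, and otherwise they both prepare $\ket0$. Then $\Lambda^\dagger(\phi^+)=q\,\phi^++(1-q)\id/2$, which commutes with $B$. On $\ket{\phi^+}$ and on its orthogonal complement, \eqref{eq:extineq} reduces respectively to
\begin{equation}
q\Delta\ge s_1+s_2-\eL,\qquad q\Delta\le\eL-s_1+s_2 .
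\end{equation}
The first holds by the choice of $q$. The second follows from $s_1\le\eL$, both when $q=0$ and when $q>0$.

\emph{Tightness.} The same reduction shows that $\phi^+$ attains $\eQ$ with qubit measurements. Consider the two-qutrit state $p\,\phi^++(1-p)\proj{22}$. Use those measurements on the qubit subspaces and an optimal deterministic strategy on $\ket2$. The Bell value is $\omega=p\,\eQ+(1-p)\eL$. LOCC maps $\ket{22}$ to a separable state, whose fidelity with $\phi^+$ is at most $1/2$. Hence $\Xi(\omega)\le p+(1-p)/2$, which equals the lower bound.
\end{proof}

\end{document}
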